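# Sharp comparison theorems for backward stochastic Volterra integral equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a comparison theorem for nonlinear, multidimensional backward stochastic Volterra integral equations (BSVIEs) whose random generator depends on both $Z(t,s)$ and $Z(s,t)$. It strictly extends both the main theorem of Wang and Yong and their theorem for linear M-solutions. Its hypothesis is also necessary in a class that includes all scalar autonomous Lipschitz generators. We further show that an order-preserving Type-II equation always reduces to a Type-I equation, and we answer negatively Wang and Yong's question on coefficients $B(t,s)$.

## 1. Setting and previous results

Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$, and put $E_t=E[\,\cdot\,|\mathcal F_t]$. Inequalities are entrywise, and $z_j$ is the $j$-th row of $z\in\mathbb R^{n\times d}$. Consider
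$$Y(t)=\psi(t)+\int_t^Tg(t,s,Y(s),Z(t,s),Z(s,t))\,ds-\int_t^TZ(t,s)\,dW(s).\tag{1}$$

A *generator* $g(t,s,y,z,\zeta)$ is $\mathbb R^n$-valued, jointly measurable, progressive in $(s,\omega)$ and $L$-Lipschitz in $(y,z,\zeta)$, with $g(\cdot,\cdot,0,0,0)$ square integrable. A *free term* $\psi\in L^2([0,T]\times\Omega)$ is $\mathcal F_T$-measurable. The equation is of Type I if $g$ does not depend on $\zeta$, and of Type II in general.

"Solution" means adapted M-solution: a square-integrable pair, with $Y$ and $Z(t,\cdot)$ adapted, that satisfies (1) and
$$Y(s)=EY(s)+\int_0^sZ(s,t)\,dW(t)\tag{2}$$
at almost every time. By Yong [2, Theorem 3.7] there is a unique solution. Writing $Y=S_g\psi$, that theorem also gives, uniformly in $r$,
$$E\int_r^T|S_g\psi-S_g\psi'|^2dt\lesssim E\int_r^T|\psi-\psi'|^2dt.\tag{3}$$

With $Y^i=S_g\psi^i$, the three comparison properties studied in [1] are:

- **(P)** $\psi^0\le\psi^1$ implies $Y^0\le Y^1$ a.e.
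- **(D)** $Y^0\le Y^1$ a.e. whenever $\psi^1-\psi^0$ is nonnegative and nonincreasing in $t$.
- **(I)** $\psi^0\le\psi^1$ implies $E_t\int_t^TY^0ds\le E_t\int_t^TY^1ds$ for all $t$.

Call $g$ *diagonal* if $g_j$ depends on $z$ only through $z_j$. Call it *monotone* if it is diagonal, independent of $\zeta$ and nondecreasing in $y$. Wang and Yong [1] proved the following. Statements and numbering refer to the arXiv version.

- Theorem 3.2: monotone generators have (P). More generally, one can compare solutions for $g^0\le g\le g^1$ with $g$ monotone.
- Theorems 3.6–3.7: $h(t,s,y)+B(s)z$ has (D) if $B$ is diagonal and $h_y$ is nonincreasing in $t$ with nonnegative off-diagonal entries.
- Theorem 3.9: $A(t,s)y+C(t)\zeta$ has (I) if $C$ is diagonal and $A$ is continuous and nondecreasing in $s$ with nonnegative off-diagonal entries.

They asked whether $B(s)$ can be replaced by $B(t,s)$. They also described comparison for generators containing both $z$ and $\zeta$ as "widely open".

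Later work extends the Type-I results to quadratic growth [3] and to jumps and general filtrations [4]. A converse theorem, which orders generators, is in [5]. Monotonicity in $y$ remains the working hypothesis in [6, 7]. Comparison for forward equations with nonnegativity-preserving kernels is developed in [8, 9]; by duality, this concerns linear BSVIEs without $Z(t,s)$ in the generator. To my knowledge, both questions of [1] have remained open.

## 2. New results

**Definition.** A generator is *cooperative* if
$$g(t,s,y,z,\zeta)=K(t,s)y+C(t)\zeta+f(t,s,y,z)$$
and the following hold for a.e. $(t,s,\omega)$.

- **(C1)** $f$ is a diagonal generator, and $(C(t)\zeta)_j=c_j(t)\cdot\zeta_j$ with $c_j$ bounded and progressive.
- **(C2)** $K(t,s)=K_0(t)+\int_t^sk(t,r)\,dr+H(t,s)$. The $n\times n$ matrices $K_0$, $k(t,\cdot)$, $H(t,\cdot)$ are uniformly bounded, jointly measurable and progressive. The off-diagonal entries of $K_0$ are nonnegative. The paths of $H(t,\cdot)$ are right-continuous and nondecreasing, with $H(t,t)=0$.
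- **(C3)** $f(t,s,y+C(s)v,\,z+K(t,s)v)=f(t,s,y,z)$ for all $y,z$ and all $v\in\mathbb R^{n\times d}$.
- **(C4)** $(x,u)\mapsto f(t,s,x+K_0(s)u,z)+k(t,s)u$ is nondecreasing on $\mathbb R^{2n}$ for all $z$.

**Theorem 1.** Let $g^0\le g\le g^1$ be generators with $g$ cooperative, and let $\psi^0\le\psi^1$. Let $(Y^i,Z^i)$ be the solution for $(g^i,\psi^i)$. Put $Y=Y^1-Y^0$, $Z=Z^1-Z^0$ and
$$U(t)=E_t\int_t^TY(s)\,ds,\qquad V(t)=\int_t^TZ(s,t)\,ds.$$
Then $U(t)\ge0$ for all $t$, and $Y\ge K_0U+CV$ a.e. In particular $g$ has (I). If $C=0$ and $K_0\ge0$, then $Y^0\le Y^1$.

The case $K=0$, $C=0$ is [1, Theorem 3.2]. The case $f=0$, $k=0$ contains [1, Theorem 3.9]. Here are two scalar examples covered by neither, valid on every horizon.

- $g=(1-(s-t))y+f(y)$, with $f$ Lipschitz and $f'\ge1$, has (P). It is strictly decreasing in $y$ when $s-t$ is large.
- $g=y+\zeta+(y-z)^+$ has (I).

The remaining theorems are converses, in the spirit of Hu and Peng's characterization for backward stochastic differential equations (BSDEs) [10].

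**Theorem 2.** Let $g$ be any generator, possibly random and in any dimension. Let $g_0$ be $g$ with $\zeta$ set to $0$.

(a) If $g$ has (P), then $S_g=S_{g_0}$ and $g_0$ is diagonal.

(b) If $g$ does not depend on $t$, then $g$ has (P) if and only if it is monotone.

In (a) one cannot conclude $g=g_0$: for $g=\sin(W(s)-W(t))\zeta$ we have $S_g\psi(t)=E_t\psi(t)$.

**Theorem 3.** Let $n=1$ and let $g=G(s,y,z)+c(t)\cdot\zeta$ be deterministic, with $c$ continuous. Suppose that, for $x$ in a full-measure set $\mathcal D\subset\mathbb R^{1+d}$, the function $G(s,\cdot)$ is differentiable at $x$ for every $s$, with gradient continuous in $s$. Then $g$ has (I) on $[0,T]$ if and only if $1_{\{t\ge\varepsilon\}}g$ is cooperative for every $\varepsilon>0$.

**Theorem 4.** Let $g:\mathbb R\times\mathbb R^d\times\mathbb R^d\to\mathbb R$ be any Lipschitz function.

(a) $g$ has (I) on every horizon if and only if it has one of the following forms, all of which are cooperative:

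1. $f(y,z)$, with $f$ nondecreasing in $y$;
2. $f(z)+c\cdot\zeta$;
3. $\kappa y+c\cdot\zeta+\text{const}$, with $\kappa<0$;
4. $\kappa y+c\cdot\zeta+F(\kappa y-c\cdot z)$, with $\kappa>0$ and $F$ nondecreasing.

(b) $g$ has (D) on every horizon if and only if it has form 1 or equals $h(y)+b\cdot z$.

For example, when $d=1$, the generator $ay+bz+c\zeta$ has (I) on every horizon exactly when $ab=0$, or $a>0$ and $bc\le0$. Also, $-y+|z|$ fails (D) on some horizon, so linearity in $z$ cannot be dropped from [1, Theorem 3.7].

**Proposition 5.** Let $n=d=1$.

(a) The generator $-y+tz$ fails (D) on every horizon. Hence $B(s)$ cannot be replaced by $B(t,s)$ in [1, Theorem 3.6].

(b) Let $g=h(y)+\zeta$ and $T=3$, where $h$ is smooth and Lipschitz and $h'$ takes the values $0$ and $1$. The conclusion of (I) fails for some $L^2$-continuous free terms whose difference is positive and independent of $t$. Hence the nonlinear Type-II statement [1, Theorem 3.10] is false as stated in the arXiv version.

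Necessity for (I) and (D) is claimed only in the scalar deterministic classes above.

## 3. Proof of Theorem 1

The pair $(Y^i,Z^i)$ also solves the equation with generator $g$ and free term $\psi^i(t)+\int_t^T(g^i-g)\,ds$, where the integrand is evaluated along that solution. These free terms are ordered. So we may assume $g^0=g^1=g$, and we put $\psi=\psi^1-\psi^0\ge0$.

By (2) and the stochastic Fubini theorem,
$$dU=-Y\,dt+V\,dW,\qquad U(T)=0.\tag{4}$$
We change unknowns to
$$R=Y-K_0U-CV,\qquad Q(t,s)=Z(t,s)-K(t,s)V(s).$$

**The equation for $R$.** Integrating $K(t,\cdot)U(\cdot)$ by parts gives
$$\int_t^TK(t,s)Y(s)\,ds=K_0(t)U(t)+\int_{(t,T]}d_sK(t,s)\,U(s)+\int_t^TK(t,s)V(s)\,dW(s).$$
By (C3) with $v=-V(s)$,
$$f(t,s,Y^1(s),Z^1(t,s))=f\big(t,s,(Y^0+R+K_0U)(s),\,Z^0(t,s)+Q(t,s)\big).$$
Define
$$\phi(t,s)=f\big(t,s,(Y^0+R+K_0U)(s),Z^0(t,s)\big)-f\big(t,s,Y^0(s),Z^0(t,s)\big)+k(t,s)U(s),$$
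$$\Xi(t)=\psi(t)+\int_{(t,T]}d_sH(t,s)\,U(s)+\int_t^T\phi(t,s)\,ds.$$
Subtract the two BSVIEs. Since $f$ is diagonal, there are progressive difference quotients $\beta_j(t,\cdot)$, bounded by the Lipschitz constant of $f$, such that
$$R_j(t)=\Xi_j(t)+\int_t^T\beta_j(t,s)\cdot Q_j(t,s)\,ds-\int_t^TQ_j(t,s)\,dW(s).$$
The variable $R(t)$ is $\mathcal F_t$-measurable. Girsanov's theorem therefore gives $R_j(t)=E_t[\mathcal E_j\Xi_j(t)]$, where $\mathcal E_j>0$ and $E_t\mathcal E_j^2\lesssim1$.

As a function of $(R(s),U(s))$, the term $\phi$ is Lipschitz, vanishes at $0$, and is nondecreasing by (C4). Hence $|\phi^-|\lesssim|R^-|+|U^-|$. Since $\psi\ge0$ and $H(t,\cdot)$ is bounded and nondecreasing,
$$E|R^-(t)|^2\lesssim E\sup_{s\ge t}|U^-(s)|^2+E\int_t^T|R^-(s)|^2ds.\tag{5}$$

**The equation for $U$.** Insert $Y=R+K_0U+CV$ in (4). Each component is a scalar linear BSDE, so
$$U_j(r)=E_r\int_r^T\Gamma_j(r,s)\Big(R_j+\sum_{l\ne j}(K_0)_{jl}U_l\Big)(s)\,ds.$$
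Here $\Gamma_j(r,\cdot)>0$ is the stochastic exponential of $\int_r^\cdot\big((K_0)_{jj}\,ds+c_j\cdot dW\big)$. Its supremum has bounded conditional moments of all orders.

Put $\Sigma=\int_t^T(|R^-|+|U^-|)\,ds$. By (C2) and Hölder's inequality, $|U^-(r)|\lesssim(E_r\Sigma^{3/2})^{2/3}$ for $r\ge t$. Doob's inequality in $L^{4/3}$ gives
$$E\sup_{r\ge t}|U^-(r)|^2\lesssim E\int_t^T(|R^-|^2+|U^-|^2)\,ds.\tag{6}$$

By (5), (6) and Gronwall's lemma, $R^-=0$ a.e. and $U^-=0$. ∎

## 4. Two tools

Call a square-integrable adapted pair satisfying (2) a *base*. Every base solves (1) for some free term: read (1) as the definition of $\psi$.

**Lemma 6 (linearization).** Let $(Y,Z)$ be a base with free term $\psi$. Suppose $g(t,s,\cdot)$ is differentiable at $\Theta(t,s)=(Y(s),Z(t,s),Z(s,t))$ for a.e. $(t,s,\omega)$. Let $g'$ be the linear generator given by this derivative. Then, for every free term $\varphi$,
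$$\varepsilon^{-1}\big(S_g(\psi+\varepsilon\varphi)-S_g\psi\big)\to S_{g'}\varphi\quad\text{in }L^2\text{ as }\varepsilon\downarrow0.$$
In particular $g'$ inherits each of (P), (D) and (I) from $g$.

*Proof.* Let $(\dot Y,\dot Z)$ be the solution for $(g',\varphi)$. By dominated convergence, the base $(Y,Z)+\varepsilon(\dot Y,\dot Z)$ has free term $\psi+\varepsilon\varphi+o(\varepsilon)$ in $L^2$. Apply (3). ∎

For a scalar linear generator $A(t,s)y+B(t,s)\cdot z+C(t,s)\cdot\zeta$, let $\mathcal E(t,\cdot)$ be the stochastic exponential of $\int_t^\cdot B(t,r)\cdot dW(r)$. Solving a linear BSDE for each $t$ (compare [11]) shows that $Y$ is characterized by (2) and
$$Y(t)=E_t\Big[\mathcal E(t,T)\psi(t)+\int_t^T\mathcal E(t,s)\big(A(t,s)Y(s)+C(t,s)\cdot Z(s,t)\big)ds\Big].\tag{7}$$

**Lemma 7 (exponential test).** Let $A,B,C$, $\lambda:[0,T]\to\mathbb R^d$ and $p:[0,T]\to\mathbb R$ be bounded and deterministic, and let $\alpha\in\mathbb R$. Put
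$$M_t=\exp\Big(\int_0^t\lambda\cdot dW-\tfrac12\int_0^t|\lambda|^2dr\Big),\qquad\gamma(t,s)=\exp\int_t^sB(t,r)\cdot\lambda(r)\,dr.$$
The solution for $\psi(t)=p(t)M_t+\alpha M_T$ is $Y(t)=\eta(t)M_t$, where $\eta$ solves
$$\eta(t)=p(t)+\alpha\gamma(t,T)+\int_t^T\big(A(t,s)\gamma(t,s)+C(t,s)\cdot\lambda(t)\big)\eta(s)\,ds.\tag{8}$$

*Proof.* For this $Y$, (2) gives $Z(s,t)=\eta(s)M_t\lambda(t)$ for $t<s$. Also $E_t[\mathcal E(t,s)M_s]=\gamma(t,s)M_t$. So (7) reduces to (8). ∎

## 5. Proof of Theorem 2

Assume (P).

**Step 1: if $|\psi'-\psi|\le\varepsilon$ a.e., then $|S_g\psi'-S_g\psi|\lesssim\varepsilon$ a.e.** Let $(Y,Z)$ be the solution for $\psi$, and put $w(t)=\varepsilon e^{L\sqrt n(T-t)}(1,\dots,1)$. By the Lipschitz bound, each component of the free term of the base $(Y+w,Z)$ exceeds that of $\psi$ by at least $\varepsilon$. So (P) gives $S_g\psi'\le Y+w$. The lower bound is symmetric.

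**Step 2: $S_g=S_{g_0}$.** The idea is to erase $Z(s,t)$ for $t$ in a short interval by a uniformly small change of $Y$.

Let $\hat Y(t)$ be the time-$t$ value of the BSDE on $[t,T]$ with terminal value $\psi(t)$ and driver $(s,z)\mapsto g(t,s,Y(s),z,0)$. By uniqueness for $g_0$, it suffices to show $\hat Y=Y$.

Fix $\varepsilon>0$ and an interval $J=[t_0,t_1]$ of length $\delta$. For $s>t_1$ put
$$\tau_s=t_1\wedge\inf\Big\{r\ge t_0:\Big|\int_{t_0}^rZ(s,t)\,dW(t)\Big|\ge\varepsilon\Big\}.$$
Form a new base as follows. For $s>t_1$, subtract $\int_{t_0}^{\tau_s}Z(s,t)\,dW(t)$ from $Y(s)$, and set $Z(s,t)=0$ for $t\in(t_0,\tau_s]$. Its free term $\psi''$ satisfies $|\psi''-\psi|\le(1+LT)\varepsilon$ on $(t_1,T]$.

Let $(Y',Z')$ be the solution whose free term equals $\psi$ on $[0,t_1]$ and $\psi''$ on $(t_1,T]$. By Step 1, $|Y'-Y|\lesssim\varepsilon$. By (3) and (2),
$$Z'(s,t)=Z(s,t)1_{\{t>\tau_s\}}\qquad(t\in J,\ s>t_1).$$
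This vanishes outside the event $O_\delta(s)$ that the continuous martingale $r\mapsto E_rY(s)$ oscillates by at least $\varepsilon$ on some interval of length $\delta$.

For $t\in J$, $Y'(t)$ is the time-$t$ value of the BSDE with terminal value $\psi(t)$ and driver $g(t,s,Y'(s),z,Z'(s,t))$. BSDE stability gives
$$E|Y(t)-\hat Y(t)|^2\lesssim\varepsilon^2+\delta E\int_t^{t_1}|Z'(s,t)|^2ds+E\int_{t_1}^T1_{O_\delta(s)}|Z(s,t)|^2ds.$$
By (2), $E\int_J\int_t^{t_1}|Z'(s,t)|^2ds\,dt\le E\int_J|Y'|^2ds$. Integrate over $J$ and sum over a partition of $[0,T]$ into intervals of length $\delta$:
$$E\int_0^T|Y-\hat Y|^2dt\lesssim\varepsilon^2+\delta E\int_0^T|Y|^2ds+E\int_0^T1_{O_\delta(s)}\int_0^s|Z(s,t)|^2dt\,ds.$$
Let $\delta\to0$, using dominated convergence, and then let $\varepsilon\to0$.

**Step 3: $g_0$ is diagonal.** By Step 2, $g_0$ has (P). By the theorems of Rademacher and Fubini, for a.e. $(y,z)$ Lemma 6 applies to $g_0$ at the base $Y=y$, $Z(t,s)=z1_{\{s\ge t\}}$.

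Let $A(t,s)$ be the resulting derivative in $y$, and $B_l(t,s)$ the derivative in the $l$-th column of $z$. Define the invertible matrix $\Phi$ by $d_s\Phi(t,s)=\Phi(t,s)\sum_lB_l(t,s)\,dW^l(s)$ and $\Phi(t,t)=\mathrm{Id}$. The linearized equation has (P) and reads
$$Y(t)=E_t[\Phi(t,T)\psi(t)]+E_t\int_t^T\Phi(t,s)A(t,s)Y(s)\,ds.$$

Take $\psi=\varphi1_J$ with $\varphi\ge0$. By (3), $Y$ vanishes to the right of $J$, and the last term has $L^2(J\times\Omega)$-norm $\lesssim\delta\|\varphi1_J\|_{L^2}$. Since $Y\ge0$, the same bound holds for $(E_t[\Phi(t,T)\varphi(t)])^-$ on $J$. Summing squares over a partition and letting $\delta\to0$ gives $E_t[\Phi(t,T)\varphi(t)]\ge0$.

As $\varphi\ge0$ is arbitrary, $\Phi(t,T)\ge0$ for a.e. $t$. The off-diagonal entries of $\Phi(t,\cdot)$ are martingales starting at $0$, so they vanish. Hence each $B_l$ is diagonal. This holds for a.e. $(y,z)$, which proves (a).

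**Step 4: proof of (b).** Sufficiency follows from Theorem 1. For necessity, take the base with $Y(s)=y+\zeta W(s)$, and with $Z(t,s)=z$ and $Z(s,t)=\zeta$ for $t<s$. Consider the BSDE
$$D(r)=\int_r^T\big[g(s,Y(s),z,\zeta)-g(s,Y(s),z-Q(s),0)\big]ds-\int_r^TQ\,dW.$$
By (a), the same $Y$ solves the equation for $g_0$ with the same free term. Subtracting the two equations and using BSDE uniqueness on $[t,T]$ gives $D(t)=0$ for a.e. $t$. So $D\equiv0$, $Q=0$, and the driver vanishes. Letting $y,z,\zeta$ range over rational points shows $g=g_0$.

Now linearize as in Step 3, so that $A$ and $B_l$ depend only on $s$. Take $t>0$ and $\psi=e_j1_{[t,t+\delta]}$, where $e_j$ is a coordinate vector. The solution is $\psi+D$, where $D$ now solves the linear BSDE with terminal value $0$ and driver $A(D+\psi)+\sum_lB_lQ^l$. By (P) and continuity, $D(t)\ge0$. Variation of constants gives
$$D(t)=E_t\int_t^{t+\delta}A(s)e_j\,ds+O(\delta^{3/2})\quad\text{in }L^2.$$
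Lebesgue differentiation yields $A(t)e_j\ge0$ a.e. So $g$ is nondecreasing in $y$. ∎

## 6. Proof of Theorem 3

By (3), the solutions for $g$ and $1_{\{t\ge\varepsilon\}}g$ agree on $[\varepsilon,T]$. Sufficiency therefore follows from Theorem 1 and the continuity of $U$.

Assume (I). We construct $K$ as the value function of a control problem. A *control* consists of deterministic step functions $x(s)=(y(s),z(s))\in\mathcal D$, $\lambda(s)\in\mathbb R^d$ and $p(s)\ge0$. Write $(a,b)=(G_y,G_z)(s,x(s))$.

Linearize at the base $Y(s)=y(s)$, $Z(t,s)=z(s)1_{\{s\ge t\}}$, and apply Lemma 7 with $\alpha=0$. With $u(t)=\int_t^T\eta\,ds$ and $q(t)=\int_t^Ta\,\gamma(t,s)\,\eta\,ds$, equation (8) becomes
$$-u'=\eta=p+q+(c\cdot\lambda)u,\qquad-q'=a\eta+(b\cdot\lambda)q,\qquad u(T)=q(T)=0.$$
Property (I) forces $u\ge0$ for every control. Where $u>0$, the ratio $\rho=q/u$ satisfies
$$-\rho'=(a-\rho)(\rho+p/u)+\lambda\cdot\big[(a-\rho)c+\rho b\big].\tag{9}$$

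For $0<s<T$, let $\kappa(s)$ be the infimum of $\rho(s)$ over all controls with $u(s)>0$. The values $u(s),q(s)$ depend only on the control on $[s,T]$, so we may continue the control freely to the left of $s$.

**Upper bound.** Take $x$ constant, $\lambda=0$ and $p=1_{[s,s+\delta]}$. Then $\eta=1+O(\delta)$ on $[s,s+\delta]$ and $\eta=0$ afterwards. Letting $\delta\to0$ gives $\kappa(s)\le G_y(s,x)\le L$.

**Lower bound and regularity.** Continue a control having $u(s)>0$ by $p=0$, $\lambda=0$ on $[0,s)$. There $-q'=aq$ and $-u'=q$, so $q$ keeps its sign. If $q(s)<0$ and $m=\min(s,1)$, then
$$0\le u(s-m)\le u(s)+me^{-L}q(s).$$
Hence $\kappa(s)\ge-e^L/\min(s,1)$.

In this continuation $u>0$ on $(0,s]$. This is clear if $q(s)\ge0$. Otherwise $u$ is strictly increasing on $[0,s]$ and $u(0)\ge0$. Now (9) gives $-\rho'=(a-\rho)\rho\le L^2/4$. It follows that $\kappa(s)+L^2s/4$ is nondecreasing, so $\kappa$ is differentiable a.e.

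**The structure conditions.** Suppose $\kappa'(s)$ exists. Continue nearly optimal controls to the left of $s$ with $p=0$ and with constant $x$ and $\lambda$. Then $-u'=(\rho+c\cdot\lambda)u$, so $u$ stays positive while the solution of (9) stays finite.

Let $\bar\rho$ solve (9) for this continuation, with $\bar\rho(s)=\kappa(s)$. Continuous dependence on the initial value gives $\kappa(s-\delta)\le\bar\rho(s-\delta)$ for small $\delta$. Therefore, at $s$,
$$-\kappa'\le(a-\kappa)\kappa+\lambda\cdot[(a-\kappa)c+\kappa b].$$
Since $\lambda$ is arbitrary, at every such $s$ and for every $x\in\mathcal D$,
$$a-\kappa\ge0,\qquad(a-\kappa)c+\kappa b=0,\qquad\kappa'+\kappa(a-\kappa)\ge0.\tag{10}$$

**Conclusion.** Fix $\varepsilon>0$. On $[\varepsilon,T]$ take the right-continuous version of the bounded function $\kappa$, with $\kappa(T)=\kappa(T-)$. Let $m_0$ bound $|\kappa(a-\kappa)|$ there. For $t\ge\varepsilon$ put
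$$K(t,s)=\kappa(s),\quad K_0=\kappa,\quad C=c,\quad f=G-\kappa(s)y,\quad k(t,s)=\min(\kappa'(s),m_0),$$
and set all of these to zero for $t<\varepsilon$.

Since $\kappa(s)+L^2s/4$ is nondecreasing, $k$ is bounded and $H(t,s)=\kappa(s)-\kappa(t)-\int_t^sk\,dr$ is nondecreasing in $s$. The Lipschitz function $f$ has gradient $(a-\kappa,b)$ a.e. So the middle relation in (10) gives (C3), and the other two give (C4). ∎

## 7. Proof of Theorem 4

### 7.1 The dependence on $\zeta$ is linear

**Lemma 8.** If $g(y,z,\zeta)$ has (I) on every horizon, or (D) on every horizon, then $g=G(y,z)+c\cdot\zeta$ for a constant vector $c$.

*Proof.* Otherwise $g_\zeta$ has Lebesgue points $x_1,x_2\in\mathbb R^{1+2d}$ with values $c_1\ne c_2$ and $|c_1|\le|c_2|$. Then $c_2\neq0$ and $c_1\cdot c_2<|c_2|^2$. So for $\Lambda=-mc_2$ with $m$ large,
$$\ell:=1+c_2\cdot\Lambda\int_0^1e^{\sigma c_1\cdot\Lambda}d\sigma=1-|c_2|^2\int_0^me^{-\sigma c_1\cdot c_2}d\sigma<0.$$

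Fix this $\Lambda$. For an integer $N\ge2$ put
$$T=N^{-2},\qquad\delta=N^{-3},\qquad r=N^{-1/2},\qquad\lambda=\delta^{-1}\Lambda1_{[0,\delta]}.$$
Let $M$ be as in Lemma 7. Put $i(s)=1$ for $s\le\delta$ and $i(s)=2$ for $s>\delta$. Let $\mu$ be the measure equal to $ds/\delta$ on $[0,\delta]$ and to $ds/T$ on $(\delta,T]$. Implicit constants below do not depend on $N$.

*Step 1: a base along which $g_\zeta$ is close to $c_{i(s)}$.* Divide $[0,\delta]$ into $N$ equal cells. Let $\chi=1-N$ on the last $N$-th part of each cell, and $\chi=1$ elsewhere on $[0,T]$. Then $\chi$ has mean zero on each cell, and
$$\Big|\int_0^t\chi\lambda\,d\sigma\Big|\le|\Lambda|/N,\qquad\int_0^T\chi^2d\sigma\le2N^{-2}.$$
Put $w(s)=\int_0^s\chi\,dW$. By Girsanov's theorem, $E[M_t|w(s)|^2]\lesssim N^{-2}$ for $t\le s$. Hence
$$E[M_t1_{\{|w(s)|>r\}}]\lesssim1/N.\tag{11}$$

For $\theta\in\mathbb R^{1+2d}$ with $|\theta|\le r$, write $(y_s,z_s,\zeta_s)=x_{i(s)}+\theta$. Define a base by
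$$Y(s)=y_s+\zeta_s\cdot w(s),\qquad Z(t,s)=z_s,\qquad Z(s,t)=\chi(t)\zeta_s\qquad(t<s).$$
For fixed $(t,s,\omega)$, the map $\theta\mapsto\Theta(t,s)$ is affine and invertible. So Lemma 6 applies for a.e. $\theta$. Let $A,B,C$ be the resulting coefficients.

If $\chi(t)=1$ and $|w(s)|\le r$, this map preserves volume and takes values within $O(r)$ of $x_{i(s)}$. On that set, the Lebesgue point property shows that the $\theta$-average of $|C(t,s)-c_{i(s)}|^2$ tends to zero uniformly. The set $\{\chi\ne1\}$ has length $\delta/N$. Together with (11), this lets us choose an admissible $\theta=\theta_N$ such that
$$\epsilon_N:=\int_0^T\frac1\delta\int_0^{s\wedge\delta}E\big[M_t|C(t,s)-c_{i(s)}|^2\big]dt\,\mu(ds)\to0.$$

*Step 2: duality, in the manner of [2, 12].* Put $\hat C(t,s)=E_t[\mathcal E(t,s)C(t,s)]$, so that $|\hat C|\le L$. Picard iteration gives an adapted solution, bounded in $L^4(\Omega)$, of
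$$X(s)=1+\int_0^s\mathcal E(t,s)A(t,s)X(t)\,dt+\int_0^sX(t)\hat C(t,s)\cdot dW(t).$$

Let $\dot Y$ solve the linearized equation with free term $M_T$. Multiply (7) by $X(t)$ and integrate. By Fubini's theorem, (2) and the Itô isometry,
$$E\int_0^TX\dot Y\,dt=E\Big[M_T\int_0^TX(t)\mathcal E(t,T)\,dt\Big]+E\int_0^T(X-1)\dot Y\,ds.$$
Let $\tilde E$ be expectation under $M_T\,dP$, with $L^2$-norm $\|\cdot\|$. Either (I) or (D) now gives
$$0\le\frac1TE\int_0^T\dot Y\,dt=\frac1T\tilde E\int_0^TX(t)\mathcal E(t,T)\,dt.\tag{12}$$

*Step 3: the right side of (12) tends to $\ell$.* Under the new measure, $W-\int\lambda\,dt$ is a Brownian motion, and $\tilde E_t\,\mathcal E(t,s)^2\le e^{L^2T+2L|\Lambda|}$. Hence
$$X(s)=1+\frac1\delta\int_0^{s\wedge\delta}X(t)\,\hat C(t,s)\cdot\Lambda\,dt+\varrho(s),\qquad\|\varrho(s)\|^2\lesssim\int_0^s\|X(t)\|^2dt.$$
These norms are finite by the $L^4$ bound. Gronwall's lemma gives $\|X(s)\|\lesssim1$, and so $\|\varrho(s)\|^2\lesssim T$.

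Put $\bar X(s)=e^{sc_1\cdot\Lambda/\delta}$ on $[0,\delta]$ and $\bar X=\ell$ on $(\delta,T]$. Then
$$\bar X(s)=1+\frac1\delta\int_0^{s\wedge\delta}\bar X(t)\,c_{i(s)}\cdot\Lambda\,dt.$$
Thus $\Delta(s)=\|X(s)-\bar X(s)\|^2$ satisfies
$$\Delta(s)\lesssim T+\frac1\delta\int_0^{s\wedge\delta}\big(\Delta(t)+\|\hat C(t,s)-c_{i(s)}\|^2\big)dt.\tag{13}$$
The conditional Cauchy–Schwarz inequality gives $\|\hat C(t,s)-c_{i(s)}\|^2\lesssim E[M_t|C(t,s)-c_{i(s)}|^2]$. Apply Gronwall's lemma to (13) on $[0,\delta]$, and then integrate (13) over $(\delta,T]$. This yields
$$\int\Delta\,d\mu\lesssim T+\epsilon_N\to0.$$

In (12), the interval $[0,\delta]$ contributes $O(\delta/T)=O(1/N)$. For $t>\delta$ we have $\tilde E_t\,\mathcal E(t,T)=1$. So the right side of (12) tends to $\ell<0$, a contradiction. ∎

From now on $g=G(y,z)+c\cdot\zeta$, and $\mathcal D$ is the set where $G$ is differentiable.

### 7.2 Proof of (a)

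Assume (I), and apply Section 6 with $T>1$. On $[1,T)$ we have $-e^L\le\kappa\le L$. Since $\kappa(s)+L^2s/4$ is nondecreasing, $\int_1^T\kappa'ds\le L+e^L$. So (10) holds at some $s_T\in(1,T)$ with $\kappa'(s_T)\le(L+e^L)/(T-1)$.

Let $\kappa$ now denote a limit point of the numbers $\kappa(s_T)$ as $T\to\infty$. Every gradient $(a,b)$ of $G$ satisfies
$$a-\kappa\ge0,\qquad(a-\kappa)c+\kappa b=0,\qquad\kappa(a-\kappa)\ge0.$$
So, with $f=G-\kappa y$, both $f$ and $\kappa f$ are nondecreasing in $y$, and $f(y+c\cdot v,z+\kappa v)=f(y,z)$ for all $v$.

If $\kappa=0$, this gives form 1 when $c=0$ and form 2 when $c\ne0$. If $\kappa\ne0$, taking $v=-z/\kappa$ shows that $f$ is a function of $\kappa y-c\cdot z$. This gives form 3 or form 4.

Conversely, each form is cooperative with constant $K$, namely $K=0$ in forms 1–2 and $K=\kappa$ in forms 3–4. So Theorem 1 applies. ∎

### 7.3 Proof of (b)

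**Lemma 9.** Let $a<0$ and let $\beta:[0,T]\to\mathbb R^d$ be bounded and Borel. For small $\delta>0$, let $A_\delta,B_\delta$ be deterministic and uniformly bounded, with $A_\delta(t,s)=a$ for $s\le T-\delta$ and $B_\delta(t,s)=\beta(t)$ for $s>T-\delta$. If every generator $A_\delta y+B_\delta\cdot z$ has (D), then for each $\Lambda\in\mathbb R^d$ and a.e. $t$,
$$|a|\int_t^Te^{a(s-t)+\Lambda\cdot(\beta(s)-\beta(t))}ds\le1.\tag{14}$$

*Proof.* Apply Lemma 7 with $\psi=M_T$ and $\lambda=\delta^{-1}\Lambda1_{(T-\delta,T]}$. Then $\eta\ge0$ a.e., and $\gamma$ and $\eta$ are bounded uniformly in $\delta$. For $t<T-\delta$, equation (8) reads
$$\eta(t)=e^{\Lambda\cdot\beta(t)}+a\int_t^{T-\delta}\eta\,ds+O(\delta).$$
Solving it gives
$$\eta(t)=e^{\Lambda\cdot\beta(t)}+a\int_t^Te^{a(s-t)+\Lambda\cdot\beta(s)}ds+O(\delta).$$
Let $\delta\to0$. ∎

**Necessity.** Assume (D). Linearize at a constant point of $\mathcal D$, with gradient $(a,b)$. Apply Lemma 7 with $\psi=M_T$ and $\lambda=\Lambda1_{[0,T/2)}$. Then $\eta(t)=e^{a(T-t)}$ on $[T/2,T]$, and the left limit of $\eta$ at $T/2$ is
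$$e^{aT/2}+c\cdot\Lambda\int_{T/2}^T\eta\,ds.$$
This must be nonnegative for every $\Lambda$, so $c=0$.

Suppose $G$ is not nondecreasing in $y$. Choose $x_0\in\mathcal D$ with $a=G_y(x_0)<0$. Let $(y,z_1),(y,z_2)\in\mathcal D$ have $z$-gradients $b_1,b_2$. Take the deterministic base with
$$(Y(s),Z(t,s))=\begin{cases}x_0,&s\le T-\delta,\\(y,z_1),&s>T-\delta,\ t<T/2,\\(y,z_2),&s>T-\delta,\ t\ge T/2\end{cases}\qquad(t\le s).$$
Lemma 9 applies to its linearization, with $\beta=b_1$ on $[0,T/2)$ and $\beta=b_2$ on $[T/2,T]$. Taking $\Lambda$ to be a large multiple of $b_2-b_1$ in (14) forces $b_1=b_2$.

Thus $G(y,\cdot)$ is affine for a.e. $y$, and by continuity for all $y$. Write $G=h(y)+b(y)\cdot z$. Since $G$ is Lipschitz in $y$ uniformly in $z$, the vector $b(y)$ is constant.

**Sufficiency.** Form 1 has (P). The other case is essentially [1, Theorem 3.7], and we include a proof under our assumptions.

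The difference of two solutions solves a linear equation with generator $a(s)y+b\cdot z$, where $a$ is bounded and adapted. Its free term $\psi$ is nonnegative and nonincreasing. By (7), the difference equals $E_t[\mathcal E(t,T)\eta(t)]$, where pathwise $\eta(t)=\psi(t)+\int_t^Ta\eta\,ds$. Now
$$d\big(e^{\int_0^ta}\eta(t)\big)=e^{\int_0^ta}d\psi(t)\le0,\qquad\eta(T)=\psi(T)\ge0.$$
Hence $\eta\ge0$. ∎

## 8. Proof of Proposition 5

(a) If (D) held, Lemma 9 would apply with $a=-1$ and $\beta(t)=t$. But (14) fails on $[0,T/2]$ for large $\Lambda$.

(b) Linearize at a deterministic step function $y(\cdot)$ with $h'(y(s))=1_{[0,2)}(s)$, and with $Z=0$. Apply Lemma 7 with $\psi=M_T$, taking $\lambda=-1$ on $[0,2)$ and $\lambda=2$ on $[2,3]$. With $m=(e^2-1)/2>2$, equation (8) gives
$$\eta(t)=e^{2(3-t)}\ \text{ on }[2,3],\qquad\eta=1-m\ \text{ on }[0,2).$$
So $\int_0^3\eta\,dt=2-m<0$.

Let $\psi^0$ be the free term of the base, and put $\psi^1=\psi^0+\varepsilon M_T$. By Lemma 6, $E\int_0^3(Y^1-Y^0)\,dt<0$ for small $\varepsilon>0$. By (3), this strict inequality persists when $\psi^0$ is replaced by a nearby continuous function. ∎
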